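\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\p}{\mathbf{p}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsm}{\varepsilon_{\mathrm{m}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{An Elementary Proof of the Isola Criterion\\ on Spectral Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the criterion of Ponsioen, Pedergnana and Haller for
isolated forced responses on a two-dimensional spectral submanifold. The proof
inverts the unforced part of the response equations exactly. At cubic order,
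this inversion is already the solution, and it displays the isola, the main
branch and their merger. At arbitrary order, the same formula is a contraction
whose fixed points trace out the whole isola. We use neither the implicit
function theorem nor an elimination of the phase, and we impose no
non-degeneracy condition on the forcing.
\end{abstract}

\section{Introduction}

Plotting the amplitudes of the periodic motions of a forced oscillator against
the forcing frequency produces its forced response curve (FRC). An
\emph{isola} is a closed branch of this curve that does not meet the main
branch. Continuation in the frequency cannot reach it from small amplitudes,
yet under stronger forcing the two branches may join.

Such branches are classical in the averaged forced van der Pol equation, whose
bifurcations are studied by Holmes and Rand \cite{HR}. Habib et al.\
\cite{HCK} locate them in an oscillator with nonlinear damping by singularity
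theory. Cenedese and Haller \cite{CH} treat them near a conservative limit by
a Melnikov method. Our subject is the criterion of Ponsioen, Pedergnana and
Haller \cite{PPH}, which applies to the reduced dynamics on a spectral
submanifold (SSM). It has two parts. At any order of expansion, a simple
positive zero of the unforced amplitude equation gives birth to an isola. At
cubic order, the isola joins the main branch at an explicit forcing amplitude.

In \cite[App.~E]{PPH}, birth is deduced from the implicit function theorem in
two unknowns, applied at a fixed phase. It is left to the reader to assemble
the local pieces into a closed curve and to check that this curve is detached.
The cubic statement takes three further steps \cite[Apps.~D and F]{PPH}: the
phase is eliminated by a tangent half-angle substitution, the resulting
two-valued equation is simplified, and its folds are counted. When the forcing
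coefficients are constant, there are more direct amplitude--frequency
relations, given by Breunung and Haller \cite{BH}, Jain and Haller \cite{JH}
and Cenedese et al.\ \cite{CAB}. These can replace the half-angle step, but
they do not cover the general birth statement, in which the forcing
coefficients depend on both amplitude and frequency.

Here we obtain both parts from a single formula, Eq.~\eqref{eq:key}. We solve
the first response equation for the amplitude by inverting a monotone function
of one variable, and the second for the frequency by a division. Because
nothing is linearized, the formula solves the cubic problem for every forcing
amplitude, with no appeal to the birth theorem. In the general problem it
gives existence, closedness and isolation of the branch in one step. For birth
alone the saving is modest, since the argument in \cite{PPH} is brief and a
contraction also underlies the usual proof of the implicit function theorem.
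The main gain is that the whole criterion now has one proof, of about a page,
from elementary calculus.

The statements proved below are due to \cite{PPH}. So are two observations
that we use: the phase parameterizes the isola, and the minimum of the cubic
determines the merger. Parameterizing a response by its phase is also the
principle of phase control (see Sokolov and Babitsky \cite{SB}).

\section{System set-up}

Consider a damped mechanical system under harmonic forcing of amplitude $\eps$
and frequency $\Omega$. Let $\lambda_1,\bar\lambda_1$, with $\re\lambda_1<0$,
be the eigenvalues of one of its modes. On the SSM of this mode \cite{HP}, the
reduced model of \cite{PPH} has a periodic response of amplitude $\rho>0$ and
phase shift $\psi\in S^1=\mathbb{R}/2\pi\mathbb{Z}$ when
\begin{equation}\label{eq:zero}
a(\rho)+\eps h_1(\p,\psi)=0,\qquad
\bigl(b(\rho)-\Omega\bigr)\rho+\eps h_2(\p,\psi)=0 .
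\end{equation}
Here $\p=(\rho,\Omega)$, the unforced terms are
\[
a(\rho)=\re(\lambda_1)\rho+\sum_{j=1}^{M}\re(\gamma_j)\rho^{2j+1},\qquad
b(\rho)=\im(\lambda_1)+\sum_{j=1}^{M}\im(\gamma_j)\rho^{2j},
\]
and the forcing term $\h=(h_1,h_2)$ is
\[
h_1=f_1(\p)\cos\psi+f_2(\p)\sin\psi,\qquad
h_2=g_1(\p)\cos\psi-g_2(\p)\sin\psi .
\]
The curve $\Omega=b(\rho)$ is the damped backbone curve. Negative amplitudes
add nothing, because $(-\rho,\psi+\pi)$ and $(\rho,\psi)$ describe the same
response.

The criterion of \cite{PPH} is a statement about system \eqref{eq:zero}. The
SSM reduction gives this system its mechanical meaning, but plays no part in
our proofs. We need only that $a,b,f_j,g_j$ are $C^1$ near the point under
consideration, which is also needed in \cite{PPH}. The expansions may
therefore be truncated at any order $M$, or summed within their domain of
convergence. In \cite{PPH} the zero of $a$ is further required to be
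\emph{non-spurious}, that is, to persist as $M\to\infty$. This condition
concerns the reliability of a truncation. Our conclusions about
\eqref{eq:zero} hold with or without it.

Let $Z_\eps$ be the set of solutions $(\p,\psi)$ of \eqref{eq:zero}. The FRC
is its projection to the $\p$-plane, and the main branch is the component
containing the small responses that perturb from the equilibrium. By an
\emph{isola} we mean a closed curve
\[
\Gamma=\{(\p(\psi),\psi):\psi\in S^1\},\qquad \p(\cdot)\ \text{continuous},
\]
such that
\begin{equation}\label{eq:isola}
\Gamma=Z_\eps\cap(U\times S^1)\quad\text{for some open set $U$ of the
$\p$-plane.}
\end{equation}
Such a curve is compact, connected and relatively open in $Z_\eps$, so it is a
connected component of $Z_\eps$. For the same reason, its projection is a
connected component of the FRC.

\section{Exact inversion of the unforced terms}

Let $I\subset(0,\infty)$ be an interval on which $a$ is strictly monotone. Let
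$r$ be the continuous inverse of $-a|_I$, and define
\begin{equation}\label{eq:P}
\PP(x,y)=\Bigl(r(x),\;b(r(x))+\frac{y}{r(x)}\Bigr),\qquad
x\in-a(I),\quad y\in\mathbb{R}.
\end{equation}
For $\rho\in I$, the first equation in \eqref{eq:zero} says that
$\eps h_1\in-a(I)$ and $\rho=r(\eps h_1)$. The second says that
$\Omega=b(\rho)+\eps h_2/\rho$. Hence, for $\rho\in I$, system \eqref{eq:zero}
is equivalent to
\begin{equation}\label{eq:key}
\boxed{\;\p=\PP\bigl(\eps\,\h(\p,\psi)\bigr).\;}
\end{equation}
On the right, the unknown $\p$ occurs only behind the factor $\eps$. If the
coefficients $f_j,g_j$ are constant, it does not occur there at all.

\section{Criterion for isolas}

We begin with the birth of an isola at arbitrary order, the first theorem of
\cite[Sect.~4]{PPH}.

\begin{theorem}\label{thm:birth}
Let $\rho_0>0$ satisfy $a(\rho_0)=0$ and $a'(\rho_0)\neq0$, and let
$\p_0=(\rho_0,b(\rho_0))$ be the corresponding point of the backbone curve.
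For every sufficiently small $\eps>0$, system \eqref{eq:zero} has an isola
with
\[
|\p(\psi)-\p_0|\le C\eps\qquad\text{for all }\psi\in S^1.
\]
The constant $C$ and the set $U$ in \eqref{eq:isola} can be chosen
independently of $\eps$.
\end{theorem}

\begin{proof}
See Appendix \ref{app:birth}.
\end{proof}

\begin{remark}
If $f_1g_2+f_2g_1\ne0$ at $\p_0$, then near $\p_0$ system \eqref{eq:zero} is a
nonsingular linear system for $(\cos\psi,\sin\psi)$. Thus $\p$ determines
$\psi$, and the isola projects to a simple closed curve in the $\p$-plane.
Without this condition the theorem still holds, but the projection may
degenerate. For $\h\equiv\mathbf{0}$ it is the point $\p_0$.
\end{remark}

\subsection{Isola merger at leading order}

The leading-order model of \cite{BH,PPH} has $M=1$ and the constant
coefficients $f_1=g_2=\re c$ and $f_2=g_1=\im c$, where $c\in\mathbb{C}$ is
the modal forcing coefficient ($c_{1,\mathbf{0}}$ in \cite{PPH}). Writing
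$c=|c|e^{\mathrm{i}\chi}$ and $\theta=\psi-\chi$, we have
\begin{equation}\label{eq:cubic}
\begin{gathered}
a(\rho)=\re(\lambda_1)\rho+\re(\gamma_1)\rho^3,\qquad
b(\rho)=\im(\lambda_1)+\im(\gamma_1)\rho^2,\\
\h=|c|\,(\cos\theta,-\sin\theta).
\end{gathered}
\end{equation}
The next result is the second theorem of \cite[Sect.~4]{PPH}, with the merger
expressed as a change in the connectedness of $Z_\eps$.

\begin{theorem}\label{thm:merger}
Consider system \eqref{eq:zero} with the terms \eqref{eq:cubic} and
$\re\gamma_1>0$. Put
\[
\rho_1=\sqrt{\frac{|\re\lambda_1|}{\re\gamma_1}},\qquad
\tilde\rho=\frac{\rho_1}{\sqrt3},\qquad
\epsm=\frac1{|c|}\sqrt{\frac{4|\re\lambda_1|^3}{27\re\gamma_1}},
\]
with $\epsm=\infty$ if $c=0$.
\begin{itemize}
\item[(i)] For $0<\eps<\epsm$, the solutions with $\rho>\tilde\rho$ form an
isola. Its projection shrinks to the point $(\rho_1,b(\rho_1))$ as $\eps\to0$.
\item[(ii)] Throughout this range of $\eps$, the isola is disconnected from
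the main branch, which lies in $\rho<\tilde\rho$.
\item[(iii)] At $\eps=\epsm$, the two branches touch at exactly one point,
where $\p=(\tilde\rho,b(\tilde\rho))$. For all $\eps\ge\epsm$, the set
$Z_\eps$ and the FRC are connected.
\end{itemize}
\end{theorem}

\begin{proof}
See Appendix \ref{app:merger}.
\end{proof}

\section{Example}

For the cubic model, the inverse $r$ is given by Vi\`ete's trigonometric
solution of the cubic equation. Indeed,
$a(2\tilde\rho\cos t)=|a(\tilde\rho)|\cos3t$, so for $\eps<\epsm$ formula
\eqref{eq:key} gives the isola in closed form:
\begin{equation}\label{eq:closed}
\rho(\theta)=2\tilde\rho\,
\cos\Bigl(\frac13\arccos\Bigl(-\frac{\eps}{\epsm}\cos\theta\Bigr)\Bigr),
\qquad
\Omega(\theta)=b(\rho(\theta))-\frac{\eps|c|\sin\theta}{\rho(\theta)} .
\end{equation}
The merger occurs when the argument of the arccosine first reaches $-1$.

The modified Shaw--Pierre oscillator with a cubic damper in
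\cite[Sect.~5.1]{PPH} has $\re\lambda_1=-0.015$, $\re\gamma_1=1.35$ and
$|c|\approx0.2165$. These values give $\tilde\rho\approx0.0609$ and the merger
value $\epsm\approx0.0028$ reported there. At $\eps=0.0027$,
Eq.~\eqref{eq:closed} shows that the isola extends from $\rho\approx0.070$ to
$\rho\approx0.121$.

\section{Conclusion}

We have derived the birth, separation and merger of isolas in the SSM-reduced
equations from the inversion formula \eqref{eq:key}. An isola is born because
$a$ is invertible near a simple zero. In the cubic model, it stays detached
until the forcing term reaches the end of the interval on which this inverse
is defined. As in \cite{PPH}, the value $\epsm$ is exact for the cubic model
and serves as an approximation for the underlying mechanical system.

\appendix

\section{Proof of Theorem \ref{thm:birth}}\label{app:birth}

Let $D$ be the closed disc of radius $\delta<\rho_0$ about $\p_0$. Take
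$\delta$ so small that all coefficients are $C^1$ near $D$ and $a'\neq0$ on
$I=[\rho_0-\delta,\rho_0+\delta]$. The inverse $r$ is defined on an interval
around $0$, has $r(0)=\rho_0$, and is Lipschitz by the mean value theorem.
Hence $\PP$ is Lipschitz near $\mathbf{0}$, with $\PP(\mathbf{0})=\p_0$. Also,
$\h$ is bounded and Lipschitz on $D\times S^1$. For small $\eps$, the
right-hand side $\T_\psi(\p)$ of \eqref{eq:key} is therefore defined on
$D\times S^1$ and satisfies
\begin{equation}\label{eq:est}
|\T_\psi(\p)-\p_0|\le C\eps,\qquad
|\T_\psi(\p)-\T_{\psi'}(\p')|\le C\eps\bigl(|\p-\p'|+|\psi-\psi'|\bigr),
\end{equation}
with $C$ independent of $\eps$.

Let $C\eps<\min\{\delta,\frac12\}$. For each $\psi\in S^1$, the map $\T_\psi$
sends $D$ into its interior and at least halves distances. It thus has at most
one fixed point. A minimizer of $|\T_\psi(\p)-\p|$ on $D$ is a fixed point,
because replacing $\p$ by $\T_\psi(\p)$ at least halves this
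quantity.\footnote{This is the standard proof of Banach's contraction
principle on a compact set; cf.\ Edelstein \cite{E}.} Call this point
$\p(\psi)$. By \eqref{eq:est},
\[
|\p(\psi)-\p_0|\le C\eps,\qquad
|\p(\psi)-\p(\psi')|\le2C\eps\,|\psi-\psi'| .
\]
So the solutions of \eqref{eq:zero} in $D\times S^1$ form the graph of a
continuous map from $S^1$ to the interior of $D$. This is \eqref{eq:isola},
with $U$ the interior of $D$. \qed

\begin{remark}
The theorem makes no claim of smoothness, but the same estimates provide it.
If the coefficients are analytic, then so is $r$. The bounds \eqref{eq:est},
with $|\eps|$ in place of $\eps$ and a larger $C$, then hold for complex $\p$
near $\p_0$, for $|\im\psi|<1$ and for small complex $\eps$. The iterates
$\T_\psi^k(\p_0)$ are holomorphic in $(\psi,\eps)$ and converge uniformly, so
the isola is analytic in $\psi$ and $\eps$.
\end{remark}

\section{Proof of Theorem \ref{thm:merger}}\label{app:merger}

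We have $a'(\rho)=3\re(\gamma_1)(\rho^2-\tilde\rho^2)$. Put
\[
\mu=-a(\tilde\rho)=\sqrt{\frac{4|\re\lambda_1|^3}{27\re\gamma_1}},
\qquad\text{so that}\qquad \epsm=\frac{\mu}{|c|}.
\]
The function $-a$ maps $I_-=(0,\tilde\rho]$ strictly monotonically onto
$(0,\mu]$, and $I_+=[\tilde\rho,\infty)$ strictly monotonically onto
$(-\infty,\mu]$. Let $\PP_\pm$ be the maps \eqref{eq:P} for these two
intervals. Since $\h$ does not depend on $\p$, Eq.~\eqref{eq:key} exhibits
$Z_\eps$ as the union of the two continuous graphs
$\p=\PP_\pm(\eps|c|\cos\theta,-\eps|c|\sin\theta)$, namely
\[
\Gamma_+\ \text{over}\ \{\theta:\eps|c|\cos\theta\le\mu\},\qquad
\Gamma_-\ \text{over}\ \{\theta:0<\eps|c|\cos\theta\le\mu\}.
\]
They reach $\rho=\tilde\rho$, and meet each other, exactly where
$\eps|c|\cos\theta=\mu$.

Suppose $\eps<\epsm$. This equality never holds, so $\Gamma_+$ is a graph over
all of $S^1$ and is exactly the part of $Z_\eps$ in $U=\{\rho>\tilde\rho\}$.
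It is thus an isola, and by continuity its projection shrinks to
$\PP_+(\mathbf{0})=(\rho_1,b(\rho_1))$ as $\eps\to0$. If $c\ne0$, then
$\Gamma_-$ is a single arc over $|\theta|<\pi/2$. It lies in $\rho<\tilde\rho$
and has $\rho\to0$ at both ends, so it is the main branch. If $c=0$, then
$\Gamma_-$ is empty and the main response is the equilibrium $\rho=0$. This
proves (i) and (ii).

Suppose $\eps\ge\epsm$, and let $\theta_*=\arccos(\epsm/\eps)\in[0,\pi/2)$.
Then $\Gamma_+$ lies over $\theta_*\le\theta\le2\pi-\theta_*$ and is
connected. The graph $\Gamma_-$ consists of the two arcs over
$\theta_*\le\pm\theta<\pi/2$, which are attached to $\Gamma_+$ at
$\theta=\pm\theta_*$. Hence $Z_\eps$ and its projection are connected. For
$\eps=\epsm$ we have $\theta_*=0$, and the only contact is at
$\p=\PP_\pm(\mu,0)=(\tilde\rho,b(\tilde\rho))$. This proves (iii). \qed

\end{document}
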